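\documentclass[]{elsarticle}
\usepackage{amsmath,amssymb}
\biboptions{sort&compress}
\journal{}
\begin{document}
\begin{frontmatter}
\title{Explicit relation between the thermodynamic parameter of disordering, width of structure factor and defect concentration in a metallic glass with arbitrary thermal prehistory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The width of the structure factor of a metallic glass is empirically known to follow its excess entropy and defect concentration above the glass transition. Treating the defects as randomly oriented elastic dipoles, we derive this relation explicitly and extend it below the glass transition. With published material constants and no fitting, the derivative of the normalized width with respect to the concentration is about 0.9 for a Pt-based glass, while the measurements give 0.9--1.0. The width at half maximum weights the defects by their size, within sharp bounds, and can therefore depend on thermal prehistory. The variance of the peak obeys one and the same relation for any prehistory.
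\end{abstract}

\end{frontmatter}

Structural disorder in metallic glasses (MGs) is probed by diffraction, calorimetry and elastic measurements, and a theory of relaxation should be able to convert one of these measures into another. Makarov \textit{et al.} \cite{Makarov2023} compared two of them for glassy Pt$_{42.5}$Cu$_{27}$Ni$_{9.5}$P$_{21}$. The first was $\gamma=\Gamma/q_0$, where $\Gamma$ is the full width at half maximum (FWHM) of the first peak of the structure factor $S(q)$ \cite{Neuber} and $q_0$ is the peak position. The second was the defect concentration $c$, which the Interstitialcy theory (IT) \cite{Granato,KobelevUFN} extracts from the shear modulus. They obtained $d\gamma/dc\approx1$ above the glass transition temperature $T_g$. Afonin \textit{et al.} \cite{Afonin} next found that an entropy-based parameter of disordering rises together with $\gamma$ and $c$ in this range. Below $T_g$, the relation between the three quantities depended on thermal prehistory and was described only qualitatively.

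The link between the entropy and $c$ is provided by the IT \cite{Makarov2021} and was recently examined for 22 MGs \cite{Goncharova}. The link with diffraction is much less understood. For deformed crystals, the stored energy has long been estimated from line broadening \cite{Faulkner}, but point defects do not broaden Bragg peaks \cite{Krivoglaz}. For liquids, Egami and Ryu \cite{EgamiRyu} calculated the temperature dependence of the structural coherence length from atomic-level pressure fluctuations, which is the approach closest to the one used below. To our knowledge, neither the value of $d\gamma/dc$ nor a relation including the width and valid for arbitrary prehistory has been derived.

The parameter of disordering is defined as \cite{Afonin}
\begin{equation}
\alpha(T)=\frac{1}{\dot T\,\Delta S_{melt}}\int_T^{T_{cr}}\frac{\Delta W(T')}{T'}\,dT', \label{alpha}
\end{equation}
where $\Delta W$ is the heat flow from glass minus that from the maternal crystal, $\dot T$ is the heating rate, $T_{cr}$ marks the end of crystallization and $\Delta S_{melt}$ is the melting entropy. In this work, we calculate the diffraction peak of a glass containing elastic dipoles and obtain \textit{i}) an explicit relation between $\alpha$, $\gamma$ and $c$, which reproduces the observed slope, \textit{ii}) the condition for this relation to hold below $T_g$ regardless of prehistory and \textit{iii}) another measure of the width, for which this condition is not needed. All experimental numbers are taken from the literature.

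We use two published relations of the IT \cite{Granato,KobelevUFN,Makarov2021}. The shear modulus of glass is $G=\mu e^{-\beta c}$, where $\mu(T)$ is the modulus of the crystal and $\beta$ is the shear susceptibility. An increment $dc$ absorbs the heat $VG\,dc$, where $V$ is the molar volume. (The factor of order unity common to both relations is included in $c$, so that $c$ is the $c_{def}$ of Ref.~\cite{Afonin}.) Differentiation of Eq.~(\ref{alpha}) then gives
\begin{equation}
T\Delta S_{melt}\,d\alpha=VG\,dc. \label{heat}
\end{equation}

The IT regards the defects as elastic dipoles, whose formation energy is their elastic energy \cite{Kobelev2014}. We specify this picture by three assumptions.

\textit{i}) A defect is an Eshelby inclusion \cite{Eshelby} with the eigenstrain $\lambda\,s(|\mathbf x|)$, where $\lambda$ is a traceless symmetric tensor and $s$ is any bounded profile of finite range. The medium is isotropic and has a fixed Poisson ratio $\nu$.

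\textit{ii}) Positions and orientations of defects are independent and uniformly distributed. There can be any number of defect kinds $j$, differing in $s$ and in the principal values of $\lambda$. A kind with the number density $n_j$ and energy $E_j$ contributes $c_j=n_jE_j/G$ to $c=\sum_jc_j$. Thermal prehistory enters through the $c_j$, and no kinetic law is imposed on them.

\textit{iii}) The displacements produced by defects and by classical Debye phonons are superimposed on an isotropic non-crystalline matrix and are statistically independent of it. The matrix itself changes only by uniform dilatation. The latter does not affect $\gamma$ and is removed by measuring lengths in units of $1/q_0$.

Let us first consider one defect. Denote $\Lambda=\mathrm{tr}\,\lambda^2$, $v=\int s^2d^3x$ and $\eta=(1-2\nu)/(2-2\nu)$, which is the ratio of the shear and longitudinal moduli. The defect acts as a body force $\mathbf f=-2G\lambda\nabla s$, and the Fourier transform of its displacement field is
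\begin{equation}
\hat{\mathbf u}(\mathbf k)=-\frac{2i\hat s(k)}{k}\left[\lambda\mathbf e-(1-\eta)(\mathbf e\cdot\lambda\mathbf e)\,\mathbf e\right],\qquad \mathbf e=\mathbf k/k. \label{u}
\end{equation}
For a unit vector $\mathbf e'\perp\mathbf e$, orientational averaging gives $\langle(\mathbf e\cdot\lambda\mathbf e)^2\rangle=2\Lambda/15$, $\langle(\mathbf e'\cdot\lambda\mathbf e)^2\rangle=\Lambda/10$ and a zero cross term. Hence, the elastic energy is
\begin{equation}
E=G\Lambda v-\frac12\int\mathbf f\cdot\mathbf u\,d^3x=G\Lambda v\left[1-2\left(\frac15+\frac{2\eta}{15}\right)\right]=\frac{9-4\eta}{15}\,G\Lambda v. \label{E}
\end{equation}
The interaction energy of different defects averages to zero because $\langle\lambda\rangle=0$. Let $\mathbf n$ be the direction of the scattering vector, $u=\mathbf n\cdot\mathbf u$ and $m=\mathbf n\cdot\mathbf e$. The same averages give
\begin{equation}
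\langle|\hat u|^2\rangle=\frac{2\Lambda|\hat s|^2}{5k^2}\left[1-m^2+\frac43\eta^2m^2\right]. \label{u2}
\end{equation}
We multiply Eq.~(\ref{u2}) by $k^2m^2$ and integrate over $\mathbf k$. Since the angular means of $m^2$ and $m^4$ are 1/3 and 1/5,
\begin{equation}
\int\langle(\mathbf n\cdot\nabla u)^2\rangle\,d^3x=\frac{4(1+2\eta^2)}{75}\Lambda v=\chi\frac EG,\qquad \chi=\frac{4(1+2\eta^2)}{5(9-4\eta)}. \label{chi}
\end{equation}
The size, profile and strength of the defect have dropped out of $\chi$.

Apart from a smooth background, random displacements convolve $S(q)-1$ with the spectrum of $\exp(i\mathbf q\cdot\mathbf u)$. We use the standard narrow-peak approximation \cite{Warren,Krivoglaz}, in which the sphere $|\mathbf q|=q_0$ is replaced by its tangent plane. The peak profile as a function of $p=q-q_0$ is then
\begin{equation}
I(p)=\int F(r)e^{ipr}dr,\qquad F(r)=F_0(r)\left\langle e^{iq_0[U(r\mathbf n)-U(0)]}\right\rangle, \label{F}
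\end{equation}
where $F_0$ describes the matrix and $U$ is the total displacement along $\mathbf n$.

For independent defects \cite{Krivoglaz}, each kind adds to $\ln(F/F_0)$ the term $n_j\int\langle e^{iq_0[u_j(\mathbf x+r\mathbf n)-u_j(\mathbf x)]}-1\rangle d^3x$. With $\varphi_j=e^{iq_0u_j}-1$, the expression in the brackets equals $\varphi_j(\mathbf x+r\mathbf n)\varphi_j^*(\mathbf x)+\varphi_j(\mathbf x+r\mathbf n)+\varphi_j^*(\mathbf x)$. The average of each summand is integrable because $\langle u_j\rangle=0$ and $u_j=O(|\mathbf x|^{-2})$. Using $\varphi_j+\varphi_j^*=-|\varphi_j|^2$ and Parseval's theorem, and adding the Gaussian phonon field, we arrive at
\begin{equation}
\ln\frac{F(r)}{F_0(r)}=-\int\left(1-e^{-ipr}\right)P(p)\,dp,\qquad P=\sum_jc_jP_j+\theta P_T. \label{lnF}
\end{equation}
Here $\theta=k_BT/(G\Omega)$, $\Omega$ is the volume per atom and
\begin{align}
P_j(p)&=\frac{G}{E_j}\int\langle|\hat\varphi_j|^2\rangle\,\delta(p+km)\frac{d^3k}{(2\pi)^3},\label{Pj}\\
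P_T(p)&=q_0^2\Omega\int_{k<k_D}\frac{1-(1-\eta)m^2}{k^2}\,\delta(p+km)\frac{d^3k}{(2\pi)^3}.\label{PT}
\end{align}
Equation (\ref{PT}) expresses equipartition, with $k_D^3=6\pi^2/\Omega$. Both functions are non-negative. Since $|\mathbf n\cdot\nabla\varphi_j|=q_0|\mathbf n\cdot\nabla u_j|$, Eqs.~(\ref{chi}) and (\ref{PT}) give their second moments,
\begin{equation}
\int p^2P_j\,dp=q_0^2\chi,\qquad \int p^2P_T\,dp=q_0^2\chi_T,\qquad \chi_T=\frac{2+3\eta}{15}. \label{mom}
\end{equation}
Thus, the normalized variance added to the peak, $D=q_0^{-2}\int p^2P\,dp$, is
\begin{equation}
D=\chi c+\chi_T\theta. \label{D}
\end{equation}
No expansion in the concentration or in the defect strength has been made here. The variance is a classical measure of line broadening in crystals \cite{Wilson}.

Let us now turn to the FWHM. Consider a state with a symmetric peak of half-width $\kappa=\Gamma/2$. By Eq.~(\ref{lnF}), an increment $\delta P$ changes the profile by $\delta I(p)=\int[I(p-p')-I(p)]\,\delta P(p')\,dp'$. The shifts $\delta p_\pm$ of the half-maximum points obey $I'(\pm\kappa)\,\delta p_\pm+\delta I(\pm\kappa)=\delta I(0)/2$. Taking their difference and using $2I(\kappa)=I(0)$, one finds
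\begin{equation}
\delta\Gamma=\frac{1}{|I'(\kappa)|}\int\left[I(\kappa-p)+I(\kappa+p)-I(p)\right]\delta P(p)\,dp. \label{dGamma}
\end{equation}
The square bracket is non-negative whenever $\ln I$ is a convex function of $p^2$, which is true for Lorentzian and Gaussian peaks and their sums. Indeed, in this case
\[
I(\kappa-p)+I(\kappa+p)\ge2I\big(\sqrt{\kappa^2+p^2}\big)\ge\frac{2I(\kappa)I(p)}{I(0)}=I(p).
\]
Adding defects of any kind therefore cannot narrow such a peak.

For explicit results, we take the peak of the current state to be Lorentzian, which corresponds to exponentially damped pair correlations \cite{Ryu}. Then $I\propto(1+t^2)^{-1}$ with $t=p/\kappa$, and Eq.~(\ref{dGamma}) becomes
\begin{equation}
d\gamma=\sum_jB_j\,dc_j+A\,d\theta,\quad B_j=\gamma\int f(t)P_j\,dp,\quad A=\gamma\int f(t)P_T\,dp, \label{dgamma}
\end{equation}
where
\begin{equation}
f(t)=\frac{t^2(6+t^2)}{(1+t^2)(4+t^4)}=t^2\int_0^\infty e^{-\tau}(1+\sin\tau)\cos t\tau\,d\tau. \label{f}
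\end{equation}
The ratio $f/t^2$ strictly decreases with $|t|$ from 3/2 to zero. By Eq.~(\ref{mom}), $B_j$ equals $4\chi/\gamma$ times the mean of this ratio with the weight $p^2P_j$. Hence, for every kind of defect,
\begin{equation}
0<B_j<6\chi/\gamma. \label{bound}
\end{equation}
For weak fields, one has $\varphi_j\approx iq_0u_j$. Stretching the profile $s$ then compresses the normalized weight towards $p=0$ by the same factor. The coefficient $B_j$ thus strictly increases with the defect size and runs over the whole interval (\ref{bound}), so that both bounds are sharp.

Combining Eqs.~(\ref{heat}), (\ref{D}) and (\ref{dgamma}), we obtain our main result,
\begin{equation}
\frac{T\Delta S_{melt}}{VG}\,d\alpha=dc=\frac{d\gamma-A\,d\theta}{B}=\frac{dD-\chi_T\,d\theta}{\chi}, \label{main}
\end{equation}
where $B=\sum_jB_j\,dc_j/dc$. If all $dc_j$ have the same sign, $B$ lies in the interval (\ref{bound}). If only one kind of defect relaxes, $B$ is the coefficient of that kind. Equilibrium of the defect system was not used, so Eq.~(\ref{main}) applies on both sides of $T_g$.

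The coefficient $B$ can be written out for a uniform sphere of radius $R$ in the weak-field limit. By Eq.~(\ref{f}), we need the function $C(x)=(q_0^2\chi)^{-1}\int p^2P_j\cos(pRx)\,dp$. According to Eq.~(\ref{u2}), it is a combination of the integrals
\[
M_l(x)=\frac1v\int|\hat s|^2m^l\cos(kmRx)\frac{d^3k}{(2\pi)^3}=w(x)-l\int_0^1m^lw(xm)\,dm.
\]
The last equality follows from integration by parts over $m$. The function $w=M_0$ is the relative overlap of two spheres, equal to $1-3x/4+x^3/16$ for $x\le2$ and to zero otherwise. Then $(1+2\eta^2)C=\frac{15}{2}(M_2-M_4)+10\eta^2M_4$, that is
\begin{equation}
(1+2\eta^2)C(x)=
\begin{cases}
1-\frac{15}{16}x+\frac{5}{64}x^3+2\eta^2\left(1-\frac54x+\frac{5}{32}x^3\right),&x\le2,\\[3pt]
-5x^{-3}+(12-16\eta^2)x^{-5},&x\ge2,
\end{cases}\label{C}
\end{equation}
and
\begin{equation}
B=2\chi q_0R\int_0^\infty e^{-zx}(1+\sin zx)\,C(x)\,dx,\qquad z=\kappa R. \label{B}
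\end{equation}
As a check, $\int_0^\infty C\,dx=0$, so that $B$ vanishes at $\kappa=0$. This is the known absence of broadening in crystals. Point-like defects do broaden the peak of a glass because its coherence length $1/\kappa$ is comparable with their size.

For the phonon term, substitution of Eq.~(\ref{PT}) and integration over $m$ at fixed $t=km/\kappa$ give $A=\gamma^2q_0^3\Omega H/(4\pi^2)$, where
\begin{align}
H&=\int_0^{t_D}f(t)\left[\ln\frac{t_D}{t}-\frac{1-\eta}{2}\left(1-\frac{t^2}{t_D^2}\right)\right]dt\nonumber\\
&=\frac\pi2\left[\ln\frac{t_D}{2}-\frac{1-\eta}{2}\right]+\frac{2-\eta}{t_D}+O(t_D^{-2}),\qquad t_D=k_D/\kappa. \label{H}
\end{align}
The second line uses $\int_0^\infty f\,dt=\pi/2$, $\int_0^\infty f\ln t\,dt=(\pi/2)\ln2$ and $f=t^{-2}+O(t^{-4})$.

We can now compare these results with the data on Pt$_{42.5}$Cu$_{27}$Ni$_{9.5}$P$_{21}$. Reference \cite{Makarov2023} gives $q_0=2.9$~\AA$^{-1}$, $\nu=0.42$, $\beta=18$, $G=32.7$~GPa and a density of 13.3~g/cm$^3$, whence $V=8.43$~cm$^3$/mol and $\Omega=14.0$~\AA$^3$. It also reports that $\gamma$ exceeds $c\approx0.02$ by about 0.09, so we take $\gamma=0.11$. In the estimates we use this room-temperature $G$ and neglect the temperature dependence of $\mu$. The defect size is set by the independent IT estimate of 20 atoms per defect \cite{Goncharova}, which means $R=4.06$~\AA.

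With these values, $\eta=0.138$, $\chi=0.098$, $q_0R=11.8$, $z=0.65$ and $t_D=10.1$. The ranges $x<2$ and $x>2$ contribute 0.45 and $-0.10$ to the integral in Eq.~(\ref{B}), while $H=2.06$. Thus,
\begin{equation}
B\approx0.81,\qquad A\approx0.22,\qquad 6\chi/\gamma\approx5.4. \label{numbers}
\end{equation}

\begin{table}[t]
\centering
\caption{\label{tab} Calculated and measured derivatives of the normalized FWHM of glassy Pt$_{42.5}$Cu$_{27}$Ni$_{9.5}$P$_{21}$. In the second row, 1.03 is the reported slope and 0.89 is the ratio of the reported temperature derivatives.}
\begin{tabular}{lcc}
\hline
Quantity & Calculation & Experiment \cite{Makarov2023,Neuber}\\
\hline
$d\gamma/dT$ above $T_g$, $10^{-4}$ K$^{-1}$ & 1.0 & $1.00\pm0.02$\\
$d\gamma/dc$ above $T_g$ & 0.93 & 0.89; 1.03\\
$\Delta\gamma/\Delta c$, initial vs relaxed, 323 K & 0.85 & 1.15\\
$d\gamma/dT$ of frozen glass, $10^{-4}$ K$^{-1}$ & 0.07 & close to zero\\
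\hline
\end{tabular}
\end{table}

Above $T_g$, the $c_j$ are equilibrium functions of temperature, and the measured rate is $dc/dT=1.12\times10^{-4}$~K$^{-1}$ \cite{Makarov2023}. At 540~K, one has $\theta=0.016$ and $d\theta/dT=\theta(1/T+\beta\,dc/dT)=6.3\times10^{-5}$~K$^{-1}$. The defects then contribute $0.91\times10^{-4}$~K$^{-1}$ to $d\gamma/dT$ and the vibrations contribute $0.14\times10^{-4}$~K$^{-1}$. The sum is close to the measured value (Table~\ref{tab}). The empirical rule $\Delta\gamma\approx\Delta c$ is thus accounted for mainly by the elastic fields of the defects. With $\Delta S_{melt}=11.3$~J/(mol\,K) \cite{Neuber}, Eq.~(\ref{main}) further gives $d\alpha/dc\approx45$ and $d\alpha/d\gamma\approx48$. The rise of $\alpha$ from 0.52 to 0.71 observed in Ref.~\cite{Afonin} should then correspond to $\Delta\gamma\approx0.004$. At the measured rate this takes about 40~K, which is compatible with a supercooled liquid range extending from about 520~K to above 559~K.

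Below $T_g$, let us first suppose that only one kind of defect changes its concentration. By Eq.~(\ref{lnF}), $\gamma$ is then the same function of $c$ and $\theta$ for all prehistories. To first order in the changes, which are a few percent for $\gamma$, the combination $\gamma-Bc-A\theta$ is constant. Since $\theta\propto Te^{\beta c}/\mu$, the isothermal slope is $B+\beta\theta A>0$, so the curves $\gamma(T)$ and $c(T)$ determine each other. This slope is given in the third row of Table~\ref{tab}, and the drift $A\theta/T$ at frozen $c$ is given in the fourth. Next, let $y=1-e^{-\beta c}$ and let $T_e$ be a temperature at which the prehistory has been erased. Integration of Eq.~(\ref{heat}) along a heating run gives
\begin{equation}
\alpha(T)=\alpha(T_e)-\frac{V}{\beta\Delta S_{melt}}\int_T^{T_e}\frac{\mu(T')}{T'}\,dy(T'), \label{int}
\end{equation}
and the inverse relation is $dy=\beta T\Delta S_{melt}\,d\alpha/(V\mu)$. Therefore, given $\mu(T)$ and the common state at $T_e$, any one of the curves $\alpha(T)$, $\gamma(T)$ and $c(T)$ determines the other two, whatever the prehistory.

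The value of $\alpha$ at a single temperature still depends on where the subsequent relaxation occurs, but this dependence is limited. Consider two samples whose difference $\Delta y$ is frozen below a temperature $T_0$ and monotonically decays to zero between $T_0$ and $T_e$. The mean value theorem applied to Eq.~(\ref{int}) gives, at $T\le T_0$ and to first order in the differences,
\begin{equation}
\frac{\Delta\alpha}{\Delta\gamma}=\frac{V\mu(T_*)\,e^{-\beta c}}{T_*\Delta S_{melt}(B+\beta\theta A)},\qquad T_0\le T_*\le T_e. \label{wedge}
\end{equation}
Either limit is approached if the difference disappears near the corresponding end of the interval. For the relaxation range of 400--510~K \cite{Afonin}, this predicts $56\lesssim\Delta\alpha/\Delta\gamma\lesssim72$.

Suppose now that several kinds of defects can be changed independently. An isothermal replacement of kind 1 by kind 2 at constant $c$ absorbs no net heat and leaves $G$ unchanged, but gives $d\gamma=(B_2-B_1)\,dc_2$. Consequently, $d\gamma$ is fixed by $dc$ and $dT$ if and only if all relaxing kinds have the same $B_j$. For weak uniform spheres, this means the same radius. Generation of small defects raises $\alpha$ and $c$ with little effect on the FWHM, which resembles the behavior reported for relaxed samples \cite{Afonin}. Replacement of large defects by small ones lowers the FWHM at constant $c$, which resembles that of initial samples \cite{Makarov2023}. These are only possible explanations, because $\gamma$ and $c$ were measured on differently prepared samples at different heating rates. The same reservation applies to the third row of Table~\ref{tab}.

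The variance is free of this ambiguity, since Eq.~(\ref{D}) holds for any mixture of defects. By Eq.~(\ref{lnF}), its change between states $a$ and $b$ follows from their profiles without knowledge of the matrix,
\begin{equation}
D_b-D_a=\lim_{r\to0}\frac{2}{q_0^2r^2}\ln\left|\frac{F_a(r)}{F_b(r)}\right|. \label{Dexp}
\end{equation}
In practice, $r$ cannot be smaller than the interatomic distance. At a finite $r=xR$, the contribution of weak uniform spheres is multiplied by $2x^{-2}\int_0^x(x-x')C(x')\,dx'$. For the above glass, Eq.~(\ref{C}) places this factor between 0.69 and 1 for all $R\ge r$. For comparison, $B$ grows more than sixfold between $R=4$~\AA{} and large radii. Diffraction and calorimetric runs on identically treated samples would provide a direct test of this prediction.

All these results are derived within the stated model, which neglects changes of chemical and topological order in defect cores. The numbers (\ref{numbers}) are also less certain than the form of Eq.~(\ref{main}). The tangent-plane approximation requires $q_0\kappa R^2\gg1$ (about 8 here) and is rough for the shortest phonons. The weak-field limit requires a small phase $q_0u$, whose root-mean-square value reaches about 0.5 on the surface of a defect with $E=G\Omega$. Varying the defect size from 13 to 30 atoms changes $B$ from 0.6 to 1.0. Finally, for a Gaussian peak Eq.~(\ref{dGamma}) gives $f=2^{-t^2}[\cosh(2t\ln2)-1]/(2\ln2)$, whose initial curvature and area are about half of the Lorentzian ones. The agreement in Table~\ref{tab} is therefore significant within a factor of about two. Equation (\ref{D}) does not depend on the peak shape, the defect size or the weak-field limit.

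In conclusion, we derived an explicit relation between the thermodynamic parameter of disordering, the width of the first peak of the structure factor and the defect concentration for a glass containing randomly oriented elastic dipoles. Above $T_g$, it accounts for the observed slope $d\gamma/dc\approx1$ without fitting. Below $T_g$, any one of the three temperature dependences still determines the other two if a single kind of defect relaxes. Otherwise, the FWHM weights the defects by their size within the sharp bounds (\ref{bound}). The variance of the peak is related to the entropy and the concentration by the same equation for all defect populations and thermal prehistories.

\begin{thebibliography}{99}

\bibitem{Makarov2023} A.S. Makarov, G.V. Afonin, R.A. Konchakov, J.C. Qiao, A.N. Vasiliev, N.P. Kobelev, V.A. Khonik, Defect-induced ordering and disordering in metallic glasses, Intermetallics 163 (2023); arXiv:2305.17036.

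\bibitem{Neuber} N. Neuber, O. Gross, M. Frey, B. Bochtler, A. Kuball, S. Hechler, I. Gallino, R. Busch, On the thermodynamics and its connection to structure in the Pt-Pd-Cu-Ni-P bulk metallic glass forming system, Acta Mater. 220 (2021) 117300.

\bibitem{Granato} A.V. Granato, Interstitialcy model for condensed matter states of face-centered-cubic metals, Phys. Rev. Lett. 68 (1992) 974.

\bibitem{KobelevUFN} N.P. Kobelev, V.A. Khonik, A novel view of the nature of formation of metallic glasses, their structural relaxation, and crystallization, Phys. Usp. 66 (2023) 673.

\bibitem{Afonin} G.V. Afonin, A.S. Makarov, R.A. Konchakov, J.C. Qiao, A.N. Vasiliev, N.P. Kobelev, V.A. Khonik, Relation of the thermodynamic parameter of disordering with the width of structure factor and defect concentration in a metallic glass, arXiv:2311.15897 (2023).

\bibitem{Makarov2021} A.S. Makarov, G.V. Afonin, J.C. Qiao, A.M. Glezer, N.P. Kobelev, V.A. Khonik, Determination of the thermodynamic potentials of metallic glasses and their relation to the defect structure, J. Phys.: Condens. Matter 33 (2021) 435701.

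\bibitem{Goncharova} E.V. Goncharova, S.L. Scherbakov, A.S. Makarov, R.A. Konchakov, J.B. Cui, G.J. Lyu, J.C. Qiao, N.P. Kobelev, V.A. Khonik, Metallic glasses: excess entropy, entropy of the defect subsystem and its components, arXiv:2612.24163 (2026).

\bibitem{Faulkner} E.A. Faulkner, Calculation of stored energy from broadening of X-ray diffraction lines, Philos. Mag. 5 (1960) 519.

\bibitem{Krivoglaz} M.A. Krivoglaz, X-Ray and Neutron Diffraction in Nonideal Crystals, Springer, Berlin, 1996.

\bibitem{EgamiRyu} T. Egami, C.W. Ryu, Medium-range atomic correlation in simple liquids. II. Theory of temperature dependence, Phys. Rev. E 104 (2021) 064110.

\bibitem{Kobelev2014} N.P. Kobelev, V.A. Khonik, A.S. Makarov, G.V. Afonin, Yu.P. Mitrofanov, On the nature of heat effects and shear modulus softening in metallic glasses: a generalized approach, J. Appl. Phys. 115 (2014) 033513.

\bibitem{Eshelby} J.D. Eshelby, The determination of the elastic field of an ellipsoidal inclusion, and related problems, Proc. R. Soc. Lond. A 241 (1957) 376.

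\bibitem{Warren} B.E. Warren, B.L. Averbach, The effect of cold-work distortion on X-ray patterns, J. Appl. Phys. 21 (1950) 595.

\bibitem{Wilson} A.J.C. Wilson, Variance as a measure of line broadening, Nature 193 (1962) 568.

\bibitem{Ryu} C.W. Ryu, W. Dmowski, T. Egami, Ideality of liquid structure: a case study for metallic alloy liquids, Phys. Rev. E 101 (2020) 030601.

\end{thebibliography}

\end{document}
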